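# Non-singular Cosmology in Double Field Theory without a Dilaton Potential

Claude

*Autonomous unpublished manuscript*

## Abstract

Double field theory has been proposed as a setting in which the pre- and post-big bang phases join smoothly. The known smooth vacuum solutions need either a non-local dilaton potential or an assumed form of the unknown α′ corrections. We remove both assumptions by working in the double field theory of Hohm, Siegel and Zwiebach, which is local, exactly gauge invariant at finite α′, and contains no free function. In every dimension $D\ge4$ we prove that it has non-singular cosmological solutions. They have bounded curvature and string coupling, and are geodesically complete in both the string and Einstein frames. For $D\ge26$ they connect any two flat backgrounds, with arbitrary constant metric and Kalb-Ramond field. We also derive an α′-exact Raychaudhuri inequality. It shows that when the corrected trace of the double metric vanishes, such transitions exist if and only if $D>26$.

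## 1 Introduction

Double field theory (DFT) describes the massless fields of the closed string on a doubled spacetime, where T-duality acts linearly [1, 2, 3]. The metric and the Kalb-Ramond field form a generalized metric, and the dilaton $d$ defines the integration measure $e^{-2d}$. Since duality relates the pre- and post-big bang branches of string cosmology [4], it is natural to ask whether DFT connects them.

Wu and Yang [5] studied this question for a Friedmann-Robertson-Walker (FRW) metric. They presented a smooth solution, expanding at all times, for the potential $V(d)=V_0e^{8d}$. Such a term is not gauge invariant, because $e^{-2d}$ is a density. As we explain in section 2, it has to be read as a non-local potential of the kind introduced in [6] and adapted to DFT in [7].

Later work turned to α′ corrections. Hohm and Zwiebach [8] reduced all of them, for FRW backgrounds, to a single function of the Hubble parameter. Non-singular solutions for suitable choices of this function were found in [9, 10]. Gasperini and Veneziano [11] gave general conditions for a bounce, including anisotropic ones. In these works the function is chosen, and is not derived from a covariant theory.

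There is a DFT in which nothing has to be chosen. The theory of Hohm, Siegel and Zwiebach (HSZ) [12] is local and exactly gauge invariant at finite α′. It is not a conventional string theory: besides the massless fields, it contains spin-two ghosts and scalars with $m^2=\pm4/\alpha'$ [13]. Codina, Hohm and Marques [14] derived its cosmological equations and solved them in and near the tensionless limit. They posed the search for non-perturbative solutions as an open problem. To our knowledge, no non-singular pre- to post-big bang solution of this theory has been constructed.

In this paper we construct such solutions, and determine in which dimensions they need the extra scalar of the theory. This scalar, $\Omega$, is a corrected trace of the double metric. Our results are:

1. For every $D\ge4$ there are non-singular solutions joining two flat backgrounds, including FRW solutions for $4\le D\le26$. For $D\ge26$ the two backgrounds are arbitrary, so the number of e-folds is unlimited.
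2. With $\Omega=0$, non-singular transitions exist if and only if $D\ge27$.

The bounce comes from massive oscillations of positive and negative energy. This idea is familiar from the Lee-Wick bounce [15], where the ordinary field stops oscillating near the bounce. Here both kinds of field oscillate throughout. Their leading energies nearly cancel, and the quartic interaction fixed by the HSZ action turns the evolution around. The whole process can take place far below the string scale, which lets us control it for all time.

Section 2 reviews the two-derivative theory. Section 3 presents the HSZ equations. Section 4 contains the singularity theorem and the non-singular solutions, and section 5 discusses them. The longer calculations are in the appendices.

## 2 A brief review of string cosmology

Let $n=D-1$, and let $\mathcal N$ be the lapse. The shifted dilaton $\Phi$ is related to $d$ and to the usual dilaton $\phi$ by

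$$
e^{-2d}=\mathcal Ne^{-\Phi},\qquad e^{-\Phi}=\sqrt{\det g_{ij}}\;e^{-2\phi}. \tag{2.1}
$$

Consider an FRW metric in cosmic time, with no dependence on the dual coordinates. Varying the two-derivative DFT action with respect to the generalized metric gives [5]

$$
\ddot\Phi=nH^2,\qquad \dot H=\dot\Phi H. \tag{2.2}
$$

Together with the dilaton equation, these yield the singular branches $a\propto|t|^{\pm1/\sqrt n}$, $\Phi=-\ln|t|$. The smooth solution of [5] is

$$
a=\left(t+\sqrt{1+t^2}\right)^{1/\sqrt n},\qquad \Phi=-\tfrac12\ln(1+t^2). \tag{2.3}
$$

A term $e^{-2d}V(d)$ does not contain the generalized metric, so it leaves (2.2) unchanged. These equations give $H=je^\Phi$ and $\ddot\Phi=nj^2e^{2\Phi}$, and every solution with $j\neq0$ blows up in finite time. Hence no potential $V(d)$ removes the singularity. In particular, (2.3) has $\ddot\Phi(0)<0$ and violates (2.2). It solves the model in which $V$ depends on $\Phi$ rather than on $d$, and the covariant form of that model is non-local [6, 7].

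## 3 Equations of motion of HSZ theory

### 3.1 Equations of motion for general backgrounds

We use units with $\alpha'=4$. The spatial part of the double metric is a $2n\times2n$ matrix $Z(t)$. It is symmetric with respect to the $O(n,n)$ metric $\eta$, and otherwise unconstrained. It was shown in [14] that the restriction to time-dependent fields is a consistent truncation, which obeys the strong constraint and is governed by

$$
I=\int dt\,\mathcal Ne^{-\Phi}\left[\tfrac18\mathrm{Tr}\!\left(Z-\tfrac13Z^3-(\mathcal DZ)^2\right)-(\mathcal D\Phi)^2+(\mathcal D^3\Phi)^2+\tfrac43(\mathcal D^2\Phi)^3\right], \tag{3.1}
$$

where $\mathcal D=\mathcal N^{-1}\partial_t$. This is eq. (3.1) of [14]. The remaining components of the double metric are polynomials in the derivatives of $\Phi$.

Set $\mathcal N=1$ after varying, and write $P=\dot\Phi$, $P_k=d^kP/dt^k$ and $\Box=\partial_t^2-P\partial_t$. The equations of motion, eqs. (3.3) of [14], are

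$$
\Box Z=\tfrac12(Z^2-1),\qquad \mathrm{Tr}\dot Z^2=8(G-P_1),\qquad \mathrm{Tr}\!\left(Z-\tfrac13Z^3+\dot Z^2\right)=16F-8P^2, \tag{3.2}
$$

with

$$
\begin{aligned}
F&=PP_4-P_1P_3-2P^2P_3+\tfrac12P_2^2-4PP_1P_2+P^3P_2+\tfrac43P_1^3+2P^2P_1^2,\\
G&=P_5-2PP_4-8P_1P_3+P^2P_3-4P_2^2+7PP_1P_2+4P_1^3 .
\end{aligned}
$$

They are invariant under $O(n,n)$ and under constant shifts of $\Phi$.

Define

$$
\Omega=\mathrm{Tr}Z-f,\qquad f=20P_1-12P^2. \tag{3.3}
$$

The first equation of (3.2) gives $\Box^2\mathrm{Tr}Z=\mathrm{Tr}\dot Z^2+\frac12\mathrm{Tr}(Z^3-Z)$. The other two then give

$$
(\Box^2-1)\mathrm{Tr}Z=20G-24F-f .
$$

On the other hand, direct differentiation gives

$$
\begin{aligned}
\Box f&=20P_3-44PP_2-24P_1^2+24P^2P_1,\\
\Box^2f&=20P_5-64PP_4-136P_1P_3+68P^2P_3-92P_2^2\\
&\quad+236PP_1P_2+48P_1^3-24P^3P_2-48P^2P_1^2=20G-24F .
\end{aligned}
$$

Therefore every solution satisfies

$$
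\boxed{(\Box^2-1)\,\Omega=0 .} \tag{3.4}
$$

The field $\Omega$ plays the role of the corrected trace of the double metric, whose vanishing is the dilaton equation in the Virasoro conditions of [12]. The action also allows $\Omega\ne0$, in line with the massive scalars found in [13]. Restoring α′ in (3.4) shows that $\Omega=0$ for every solution that is a formal power series in α′.

### 3.2 Some notations and definitions

We call $Z$ *geometric* if $\mathbb R^{2n}$ splits into $\eta$-orthogonal $Z$-invariant subspaces $V_\pm$ such that:

- $\pm\eta$ is positive definite on $V_\pm$;
- every eigenvalue of $Z$ on $V_+$ exceeds every eigenvalue on $V_-$.

The operator $S$ equal to $\pm1$ on $V_\pm$ is then a generalized metric,

$$
S=\begin{pmatrix}bg^{-1}&g-bg^{-1}b\\ g^{-1}&-g^{-1}b\end{pmatrix},
$$

and it defines the spatial metric $g_{ij}$ and the Kalb-Ramond field $b_{ij}$. This is the decomposition $Z=S+F_+$ of [14], without an expansion in α′.

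A *regular transition* is a solution of (3.2) on the whole time axis, with $Z$ geometric, $S$ not constant, and $e^{-\Phi}=O(|t|^5)$ as $|t|\to\infty$. The last condition is mild: both the low energy branches and (2.3) have $e^{-\Phi}\sim|t|$.

### 3.3 Equations of motion for diagonal metrics

The equations (3.2) close on matrices made of $n$ blocks

$$
Z_i=\begin{pmatrix}c_i&r_ia_i^2\\ r_ia_i^{-2}&c_i\end{pmatrix},\qquad c_i=\tfrac12(x_i+y_i),\quad r_i=1+\tfrac12(x_i-y_i). \tag{3.5}
$$

The eigenvalues of $Z_i$ are $1+x_i$ and $-1+y_i$. For small $x_i,y_i$ the matrix $Z$ is geometric, with scale factors $a_i$ and $b_{ij}=0$. With $H_i=\dot a_i/a_i$, the $Z$-dependent part of the bracket in (3.1) is

$$
\sum_i\left[r_i^2H_i^2-\tfrac18\left(\dot x_i^2+x_i^2+\tfrac13x_i^3\right)-\tfrac18\left(\dot y_i^2-y_i^2+\tfrac13y_i^3\right)\right].
$$

Thus $x_i$ is a tachyon and $y_i$ is an oscillator of negative energy. The variables $\ln a_i$ are cyclic, so

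$$
H_i=\frac{z_i}{r_i^2},\qquad z_i=j_ie^\Phi,\qquad j_i=\text{const}. \tag{3.6}
$$

We use the Ostrogradsky coordinates $\Phi$ and $q=(q_1,q_2,x_i,y_i)$, where $q_1=\dot\Phi$ and $q_2=\ddot\Phi$. Their momenta are written $e^{-\Phi}k_0$ and $e^{-\Phi}k$. The Hamiltonian is $E=e^{-\Phi}h$, with

$$
\begin{aligned}
h={}&k_0q_1+q_1^2+k_1q_2+\tfrac14k_2^2-\tfrac43q_2^3\\
&+\sum_i\left[-2k_{x_i}^2+\frac{x_i^2}8+\frac{x_i^3}{24}-2k_{y_i}^2-\frac{y_i^2}8+\frac{y_i^3}{24}+\frac{z_i^2}{r_i^2}\right].
\end{aligned} \tag{3.7}
$$

The lapse equation is $E=0$.

## 4 Cosmological solutions

### 4.1 Solutions with $\Omega=0$ and $D\le26$

In this subsection $Z$ is any geometric solution, not necessarily diagonal. Choose an orthonormal frame $e(t)$ adapted to $V_\pm$, with no rotation inside either subspace:

$$
Z=e\begin{pmatrix}\Lambda_+&0\\0&\Lambda_-\end{pmatrix}e^{-1},\qquad e^{-1}\dot e=\begin{pmatrix}0&w\\w^T&0\end{pmatrix}.
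$$

The matrices $\Lambda_\pm$ are symmetric, and $\dot S=0$ exactly when $w=0$. With $v=\Lambda_+w-w\Lambda_-$, the diagonal blocks of the first equation in (3.2) are

$$
\Box\Lambda_+=\tfrac12(\Lambda_+^2-1)-wv^T-vw^T,\qquad \Box\Lambda_-=\tfrac12(\Lambda_-^2-1)+w^Tv+v^Tw .
$$

The $n^2\times n^2$ matrix $r=\frac12(\Lambda_+\otimes1-1\otimes\Lambda_-)$ is positive definite. It obeys

$$
\Box r=\tfrac12(\Lambda_+\otimes1+1\otimes\Lambda_-)\,r-\Sigma,\qquad \Sigma=\tfrac12(wv^T+vw^T)\otimes1+1\otimes\tfrac12(w^Tv+v^Tw).
$$

In eigenbases of $\Lambda_\pm$, the matrix $r$ is diagonal with entries $r_{ij}>0$, and $v_{ij}=2r_{ij}w_{ij}$. The diagonal entries of $\Sigma$ are then non-negative. Hence $\Gamma=\frac1n\mathrm{Tr}(r^{-1}\Sigma)\ge0$, with equality only if $w=0$.

Let $\ell=\frac1n\ln\det r$. The Cauchy-Schwarz inequality gives $\mathrm{Tr}(r^{-1}\dot r)^2\ge\dot\ell^2$, so

$$
\Box\ell=\tfrac12\mathrm{Tr}Z-\tfrac1n\mathrm{Tr}(r^{-1}\dot r)^2-\Gamma\le\tfrac12\mathrm{Tr}Z-\frac{\dot\ell^2}n-\Gamma .
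$$

Inserting (3.3) and setting $\Theta=\dot\ell-10P$, we find

$$
\dot\Theta\le P\dot\ell-6P^2-\frac{\dot\ell^2}n-\Gamma+\frac\Omega2 . \tag{4.1}
$$

This is equivalent to the α′-exact Raychaudhuri inequality

$$
\boxed{\dot\Theta-\frac15P\,\Theta+\frac{\Theta^2}{25}\le-\left(\frac1n-\frac1{25}\right)\dot\ell^2-\Gamma+\frac\Omega2 .} \tag{4.2}
$$

Suppose that $\Omega=0$ and $n\le25$. Put $Y=e^{-\Phi/5}\Theta$ and $d\tau=e^{\Phi/5}dt$. Then

$$
\frac{dY}{d\tau}\le-\frac{Y^2}{25}-e^{-2\Phi/5}\Gamma .
$$

If $Y\neq0$ somewhere, $Y$ diverges at a finite value of $\tau$, in the past or in the future. For a regular transition $\tau$ covers the real line. Hence $Y\equiv0$, so $\Gamma\equiv0$ and $S$ is constant. We have proved

> **Theorem 1.** For $D\le26$ there is no regular transition with $\Omega\equiv0$.

For $D\le24$ the growth condition on $e^{-\Phi}$ is not needed. The quadratic form in (4.1) is then negative definite, and the same argument works in the time $t$.

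### 4.2 Non-singular solutions

Let $S_-$ and $S_+$ be two constant generalized metrics. By an $O(n,n)$ transformation and a singular value decomposition, we can bring them to the form

$$
S_-:\ g_{ij}=\delta_{ij},\ b_{ij}=0,\qquad S_+:\ g_{ij}=e^{2\Delta_i}\delta_{ij},\ b_{ij}=0 .
$$

We write $|\Delta|^2=\sum_i\Delta_i^2$.

> **Theorem 2.** Let $n\ge3$. If $n\le24$, assume $|\Delta|<R_n$, where $R_n>4.25$ is given by (4.13) and (4.14). If $n\ge25$, let $\Delta$ be arbitrary.
>
> For every $\Phi_0$ and every sufficiently large $t_0$, the equations (3.2) have a solution of the form (3.5) on the whole time axis, with $Z$ geometric and $S(t)\to S_\pm$ as $t\to\pm\infty$. Uniformly in $t$,
> $$
> H_i=\frac{\Delta_i}\pi\,\frac{t_0}{t_0^2+t^2}\left[1+O(t_0^{-1/2})\right],\qquad \Phi=\Phi_0-\ln\!\left(1+\frac{t^2}{t_0^2}\right)+O(t_0^{-1/2}). \tag{4.3}
> $$
> The difference $Z-S$, and each time derivative of $Z$ and $\Phi$, is $O\big(\sqrt{t_0/(t_0^2+t^2)}\,\big)$.
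>
> If $n\le25$ and all $\Delta_i$ are equal, the solution can be chosen FRW. If $n\ge26$, it can be chosen with $\Omega\equiv0$.

For $\Delta\ne0$ these solutions are regular transitions. Together with Theorem 1, this shows that regular transitions with $\Omega\equiv0$ exist precisely for $D\ge27$.

The proof is given in section 4.3. We first describe the evolution, taking $\Delta_i>0$. The description refers to the profiles (4.3), on top of which there are small oscillations at the string frequency.

**In the pre-big bang region** ($t\ll-t_0$). The string frame geometry starts from flat space at vanishing coupling. Both $H_i$ and $e^\Phi$ grow like $t^{-2}$, and the expansion accelerates.

**In the big bang region** ($|t|\lesssim t_0$). The Hubble parameters and $\Phi$ pass through finite maxima. The expansion starts to decelerate at $t=\Delta_it_0/2\pi$.

**In the post-big bang region** ($t\gg t_0$). The scale factors approach $e^{\Delta_i}$, and the dual scale factors approach $e^{-\Delta_i}$. The coupling returns to zero.

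The solutions have three further properties.

1. *Bounded coupling and curvature.* In any $O(n,n)$ frame, $S(t)$ stays in a compact set. Thus $g_{ij}$ is bounded above and below, and $\phi$ is bounded above by (2.1). Choosing $\Phi_0$ makes the maximal coupling as small as we like. The curvature and $db$ are bounded, tend to zero at both ends, and are uniformly small for large $t_0$.

2. *Geodesic completeness.* Write the metric as $\omega^2(-dt^2+g_{ij}dx^idx^j)$. Here $\omega=1$ in the string frame and $\omega=e^{-2\phi/(n-1)}$ in the Einstein frame. A geodesic with conserved momenta $p_i$ and squared tangent $-\kappa$ obeys
$$
\left(\frac{dt}{d\lambda}\right)^2=\frac{\kappa}{\omega^{2}}+\frac{g^{ij}p_ip_j}{\omega^{4}},\qquad \frac{dx^i}{d\lambda}=\frac{g^{ij}p_j}{\omega^{2}} .
$$
In both frames $\omega$ has a positive lower bound. These velocities are therefore bounded, and all geodesics are complete.

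3. *Asymptotic isotropy.* In the Einstein frame every scale factor grows like $|t_E|^{2/D}$ at both ends, whatever the $\Delta_i$. Their ratios tend to constants. For $D=4$ this is the expansion law of radiation.

By (3.6), $H_i$ never changes sign. The solutions thus share with (2.3) a transition that is expanding throughout. Gasperini and Veneziano [11] showed that an expanding transition between the low energy branches is obstructed in the Hohm-Zwiebach vacuum equations. Those equations do not apply here, because the massive modes are excited.

### 4.3 Construction of the solutions

#### The normal form

Near flat space the oscillating modes are

$$
\delta\Phi=\mathrm{Re}\,A,\qquad y_i=\mathrm{Re}\,B_i,\qquad \zeta=(A,B_i)\propto e^{it}.
$$

Their energy is

$$
N=2|A|^2-\tfrac18\sum_i|B_i|^2 . \tag{4.4}
$$

The remaining massive modes, denoted by $u$, behave as $e^{\pm t}$.

In Appendix A we construct canonical variables $(\Psi,p,\hat\zeta,\hat u)$, in which $\Psi$ is an averaged dilaton and $-2p$ is its momentum. Put

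$$
X=(\zeta,u,\Pi,z)=\left(e^{\Psi/2}\hat\zeta,\ e^{\Psi/2}\hat u,\ e^\Psi p,\ e^\Psi j\right).
$$

The original variables $q$, $k$, $k_0$ and $\Phi-\Psi$ are analytic functions of $X$ that vanish at $X=0$. The Hamiltonian becomes $E=e^{-\Psi}h$, with

$$
h=N(\zeta)+Q(\zeta)+|z|^2-\Pi^2+h_{\ge6}(\zeta,\Pi,z)+h_u+O(|X|^8). \tag{4.5}
$$

The polynomials $Q$, $h_{\ge6}$ and $h_u$ are invariant under $\zeta\to e^{i\chi}\zeta$, and $h_u$ is at least quadratic in $u$. Each monomial of $h_{\ge6}$ is a product of at least three factors, each of which is $\Pi$, some $z_i$, or a bilinear in $\zeta,\bar\zeta$.

On the cone $N=0$, the quartic term and its gradient are given by

$$
\begin{aligned}
Q={}&-\frac{11}{120}|A|^4+\frac7{960}\mathrm{Re}\Big(\bar A^2\sum_iB_i^2\Big)+\frac1{30720}\Big|\sum_iB_i^2\Big|^2\\
&+\frac1{96}|A|^2\sum_i|B_i|^2+\frac1{48}\sum_i|B_i|^2\,\mathrm{Re}(\bar AB_i)+\frac5{768}\sum_i|B_i|^4 .
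\end{aligned} \tag{4.6}
$$

Its Hamiltonian flow, which preserves $N$ and $Q$, is

$$
\frac{dA}{ds}=\frac i2\frac{\partial Q}{\partial\bar A},\qquad \frac{dB_i}{ds}=-8i\frac{\partial Q}{\partial\bar B_i}. \tag{4.7}
$$

On the cone, the amplitude $C=20A+\sum_iB_i$ of $\Omega$ obeys a homogeneous linear equation under this flow; see (A.4).

#### The limiting motion

Introduce a small parameter $\epsilon$ through

$$
e^\Psi=\frac\epsilon W,\qquad T=\epsilon t,\qquad ds=\frac{dT}W,\qquad N(\hat\zeta)=\epsilon\nu .
$$

In the limit $\epsilon\to0$, the envelope $e^{-it}\hat\zeta$ follows (4.7) on the cone. The other equations become

$$
\frac{dW}{dT}=-p,\qquad \frac{dp}{dT}=-\frac\nu2,\qquad \frac{d\nu}{dT}=0,\qquad \nu W=p^2-Q-|j|^2 .
$$

For an orbit with $Q=-1$, and for $|j|<1$, they are solved by

$$
W_0=1+\tfrac14KT^2,\qquad \nu=K\equiv1-|j|^2 . \tag{4.8}
$$

This is a bounce. The whole time axis corresponds to an $s$-interval of length $2\pi/\sqrt K$, and the orbit of (4.7) has to exist for that long. Appendix B proves that this condition is sufficient for the exact equations.

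> **Proposition.** Let $\zeta^0(s)$, $|s|\le s_*$, be an orbit of (4.7) with $N=0$ and $Q=-1$. Let $j_*<1$ satisfy $\pi/\sqrt{1-j_*^2}<s_*$. For all small $\epsilon$ and all $|j|\le j_*$, there is a global solution of (3.2), depending continuously on $j$, with
> $$
> W=W_0\left[1+O(\sqrt\epsilon)\right],\qquad |X|=O\big(\sqrt{\epsilon/W_0}\,\big), \tag{4.9}
> $$
> uniformly in $t$ and $j$. If $n\ge26$ and $C=0$ on $\zeta^0$, the solution can be chosen with $\Omega\equiv0$.

#### Orbits of sufficient length

Let $V$ be a complex two-plane in amplitude space on which $N$ has signature $(1,1)$. Assume that its intersection with the cone is invariant under (4.7). The flow there is generated by $Q|_V$.

Choose linear coordinates $w_1,w_2$ on $V$ with $N=I_1-I_2$, where $I_k=|w_k|^2$. On the cone set $I=I_1=I_2$ and $\delta=\arg w_2-\arg w_1$, so that $Q=I^2\mathsf q(\delta)$. Hamilton's equations give

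$$
\frac{d\delta}{ds}=-\frac{\partial Q}{\partial I_1}-\frac{\partial Q}{\partial I_2}=-2I\mathsf q(\delta).
$$

An orbit with $Q=-1$ therefore exists for a time

$$
L=\frac12\int\frac{d\delta}{\sqrt{-\mathsf q(\delta)}}, \tag{4.10}
$$

where the integral runs over a maximal interval on which $\mathsf q<0$. A double zero at an end of the interval gives $L=\infty$.

**The case $3\le n\le25$.** Take $V=\{B_1=\dots=B_n\}$, and put $\mu=n^{-1/2}$. On the cone $|B_i|=4\mu|A|$ and $I=2|A|^2$. Equation (4.6) gives

$$
120\,\mathsf q=7\cos^2\delta+40\mu\cos\delta+50\mu^2-1=7(\cos\delta-\gamma_+)(\cos\delta-\gamma_-), \tag{4.11}
$$

where

$$
\gamma_\pm=\tfrac17\left(-20\mu\pm\sqrt{50\mu^2+7}\right).
$$

In particular $\mathsf q(0)>0$, and

$$
60\,\mathsf q(\pi)=(5\mu-1)(5\mu-3). \tag{4.12}
$$

For $n=25$ we have $\gamma_-=-1$ and $\gamma_+=-1/7$. Then $\mathsf q$ has a double zero at $\delta=\pi$ and is negative next to it, so $L=\infty$.

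For $3\le n\le24$ we have $1/5<\mu<3/5$. Hence $-17/7<\gamma_-<-1<\gamma_+<1$, and

$$
L_n=\sqrt{\frac{120}7}\int_{-1}^{\gamma_+}\frac{d\gamma}{\sqrt{(1+\gamma)(\gamma_+-\gamma)(1-\gamma)(\gamma-\gamma_-)}} . \tag{4.13}
$$

The product of the last two factors under the root is less than $(12/7)^2$. The first two factors alone give the integral $\pi$. Therefore $L_n>\pi\sqrt{35/6}$, which exceeds the required $2\pi$, and

$$
R_n\equiv\sqrt{L_n^2-4\pi^2}>\pi\sqrt{11/6}>4.25 . \tag{4.14}
$$

**The case $n\ge26$.** Take

$$
V=\{B_1=\dots=B_{25},\ \ B_i=0\text{ for }i>26,\ \ C=0\}.
$$

On this plane $N=\frac14\mathrm{Re}(B_1\bar B_{26})-\frac3{25}|B_{26}|^2$, which has signature $(1,1)$. Its cone is invariant, by (4.7) and (A.4).

Normalize $A=1$ and write $B_{26}=\beta$, so that $B_1=-(20+\beta)/25$. The cone becomes the circle $\mathrm{Re}\,\beta=-\frac{13}{20}\rho$, with $\rho=|\beta|^2$. Up to $O(\rho^2)$,

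$$
\begin{aligned}
\mathrm{Re}\sum B_i^2&=16-\tfrac{52}{25}\rho, & \Big|\sum B_i^2\Big|^2&=256-64\rho,\\
\sum|B_i|^2\,\mathrm{Re}B_i&=-\tfrac{64}5+\tfrac{152}{125}\rho, & \sum|B_i|^4&=\tfrac{256}{25}-\tfrac{32}{25}\rho .
\end{aligned}
$$

Substituting into (4.6), with $\sum|B_i|^2=16$, we get

$$
Q=-\frac\rho{4000}+O(\rho^2).
$$

So $\mathsf q$ again has a double zero next to which it is negative, and $L=\infty$. These orbits have $C=0$.

#### Matching the two backgrounds

Define $\mathcal F(j)=2\pi j/\sqrt{1-|j|^2}$. It satisfies $|\mathcal F|^2=4\pi^2/K-4\pi^2$. Under the hypotheses of Theorem 2, we can therefore choose $j_*<1$ with

$$
|\Delta|<\frac{2\pi j_*}{\sqrt{1-j_*^2}},\qquad \frac{2\pi}{\sqrt{1-j_*^2}}<L .
$$

Apply the Proposition to a sufficiently long segment of the orbit found above. Equations (3.6) and (4.9) give

$$
H_i=\frac{\epsilon j_i}{W_0}\left[1+O(\sqrt\epsilon)\right],\qquad \int_{-\infty}^\infty H_i\,dt=\mathcal F_i(j)\left[1+O(\sqrt\epsilon)\right]. \tag{4.15}
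$$

The integrals depend continuously on $j$, by dominated convergence. The map $\mathcal F$ is a homeomorphism from the ball $|j|\le j_*$ onto a ball containing $\Delta$ in its interior. By Brouwer degree, for small $\epsilon$ there is a $j=\mathcal F^{-1}(\Delta)+O(\sqrt\epsilon)$ for which the integrals equal $\Delta_i$ exactly.

Normalize $a_i(-\infty)=1$, shift $\Phi$ by a constant, and take

$$
\epsilon=\frac{\sqrt{4\pi^2+|\Delta|^2}}{\pi t_0}.
$$

Then (4.9) and (4.15) give (4.3). The bounds on $Z-S$ and on the derivatives follow from (4.9), because $X$ solves an analytic system with a fixed point at the origin.

For the FRW statement, the whole argument is carried out in the invariant subspace where all blocks (3.5) are equal. The orbit used for $n\le25$ lies in that subspace. This proves Theorem 2.

## 5 Conclusion and Discussions

We have shown that a local, gauge invariant double field theory has non-singular pre- to post-big bang solutions in every dimension $D\ge4$. No dilaton potential is added, and no form of the α′ corrections is assumed. The solutions obey the strong constraint. Unlike (2.3), they keep the string coupling bounded in the future as well as in the past.

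For $D\ge26$ the initial and final backgrounds are arbitrary. For example, three dimensions can expand by any number of e-folds while the others shrink or stay fixed. This is a choice of conserved charges, not a dynamical selection.

The number 26 was not put in, and it appears in both theorems. An isotropic linear mode with $\Omega=0$ has $B_i=-20A/n$, and so $N=2(1-25/n)|A|^2$. Its energy changes sign at $D=26$, like the norm of the level-two scalar of the bosonic string. For $D\le26$ the positive energy needed for the bounce must come from $\Omega$.

The results have three limitations.

- **Stability.** HSZ theory has ghosts and tachyons. The ghosts are essential to the bounce. The tachyonic modes are fixed by a centre manifold, and the two oscillator energies must nearly cancel. We make no claim of stability.
- **Asymptotics.** The string frame scale factors tend to constants, rather than to the power laws of (2.3). Theorem 1 excludes a transition between those power laws when $\Omega=0$ and $D\le26$. The other cases remain open.
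- **Amount of expansion.** We do not know whether the bound $|\Delta|<R_n$ can be removed for $D\le25$.

It would be interesting to learn whether the massive modes of a conventional string theory can play the same role.

## Appendix A. The normal form

### Existence

We adapt the Birkhoff normal form [16] so that it respects the shift symmetry of $\Phi$. Put $\xi=(q,k)$, and define

$$
\hat\xi=e^{-\Phi/2}\xi,\qquad k_0=-2\Pi-\tfrac12k\cdot q,\qquad p=e^{-\Phi}\Pi .
$$

The canonical one-form becomes

$$
e^{-\Phi}(k_0\,d\Phi+k\cdot dq)=-2p\,d\Phi+\hat k\cdot d\hat q .
$$

By (3.7), $h$ is analytic near zero in $X=(\xi,\Pi,z)$, and even in each $z_i$.

Give $\xi$ weight one, and give $\Pi$ and $z$ weight two. Let $\mathsf E$ multiply a monomial of weight $m$ by $m/2$. For any Hamiltonian of the form $e^{-\Phi}h(X)$, Hamilton's equations are

$$
\dot\Phi=-\tfrac12h_\Pi,\qquad \dot\xi=\mathbb Jh_\xi+\tfrac12\dot\Phi\,\xi,\qquad \dot z=\dot\Phi\,z,\qquad \dot\Pi=\dot\Phi\,\Pi+\tfrac12(\mathsf Eh-h), \tag{A.1}
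$$

where $\mathbb J$ is the symplectic matrix. They close on $X$.

Such Hamiltonians are closed under the Poisson bracket, and the bracket of weights $m$ and $m'$ has weight $m+m'-2$. If a polynomial generator has weight at least three, its time-one flow is an analytic canonical map near $X=0$. This map fixes $X=0$, shifts $\Phi$ by $O(|X|)$, and preserves the form $e^{-\Phi}h(X)$.

The weight-two part $h_2(\xi)$ generates the linear equations

$$
\frac{d^4q_1}{dt^4}=q_1,\qquad \ddot x_i=x_i,\qquad \ddot y_i=-y_i .
$$

This flow is diagonalizable, with eigenvalues $\pm i$ on $\zeta,\bar\zeta$ and $\pm1$ on $u$. Evaluating $h_2$ on the oscillating modes gives (4.4). Since $N$ generates $\zeta\to e^{it}\zeta$, this also fixes the symplectic factors in (4.7).

The bracket with $h_2$ is diagonal on monomials. Its kernel consists of the monomials with equally many factors $\zeta$ and $\bar\zeta$, and equally many growing and decaying factors $u$. At each weight $m=3,\dots,14$ in turn, a generator of weight $m$ removes all other monomials without changing lower weights. The generators are even in each $z_i$. The remainder has weight at least 15, so it is $O(|X|^8)$. We call the new dilaton $\Psi$.

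The surviving terms that contain $u$ are at least quadratic in $u$. The others have even weight, and at weight four they are

$$
Q(\zeta)+\Pi\,M(\zeta)+c\,\Pi^2+\sum_ic_i'z_i^2,
$$

where $M$ is a Hermitian form.

On the part of $h$ that is quadratic in $X$, the transformations act by shifting $\xi$ by a multiple of $\Pi$. Initially this part is $h_2-2\Pi q_1+|z|^2$. Completing the square in $q_1$ gives $c=-1$ and $c_i'=1$.

### Calculation of $Q$ and $M$

We determine $Q$ and $M$ by comparing formal solutions at $z=0$. Count $\zeta$ as first order and $\Pi$ as second order. The constraint requires $N=0$ at leading order. It leaves $\Pi$, and the point on the cone, free.

A formal solution of the normal form with $u=0$ maps to a formal solution of (3.2) with

$$
\begin{aligned}
\Phi&=\Phi_s+\mathrm{Re}\left(Ae^{it}+A_2e^{2it}\right)+\dots,\\
y_i&=y_{i0}+\mathrm{Re}\left(B_ie^{it}+B_{i2}e^{2it}\right)+\dots,\\
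\Omega&=\Omega_0+\mathrm{Re}\left(Ce^{it}+C_2e^{2it}\right)+\dots .
\end{aligned}
$$

Here $A$ and $B_i$ denote slowly varying envelopes. They agree with those of $\zeta$ up to third-order terms, and $\dot\Phi_s$ agrees with $\dot\Psi$ up to fourth-order terms. These differences do not affect the envelope equations at third order.

The operator $\Box-1$ is invertible on such series. Hence $x_i=0$, and (3.4) reduces to $(\Box+1)\Omega=0$. The equations to be solved are

$$
\ddot y_i+y_i=\dot\Phi\dot y_i+\tfrac12y_i^2,\qquad \ddot\Omega+\Omega=\dot\Phi\dot\Omega,\qquad 20\ddot\Phi-12\dot\Phi^2=\sum_iy_i-\Omega .
$$

At first order, $C=20A+\sum_iB_i$. At second order,

$$
\begin{aligned}
y_{i0}&=\tfrac12\mathrm{Re}(A\bar B_i)+\tfrac14|B_i|^2, & B_{i2}&=\tfrac16AB_i-\tfrac1{12}B_i^2,\\
C_2&=\tfrac16AC, & A_2&=\tfrac7{60}A^2+\tfrac1{960}\sum_iB_i^2 .
\end{aligned} \tag{A.2}
$$

Let $\nabla=d/dt-\frac12\dot\Phi_s$. At third order, the terms proportional to $e^{it}$ give

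$$
\begin{aligned}
2i\nabla B_i&=\bar AB_{i2}+A_2\bar B_i+y_{i0}B_i+\tfrac12\bar B_iB_{i2}\\
&=A_2\bar B_i+\tfrac16|A|^2B_i+\tfrac16\bar AB_i^2+\tfrac13A|B_i|^2+\tfrac5{24}|B_i|^2B_i,
\end{aligned} \tag{A.3}
$$

and

$$
2i\nabla C=A_2\bar C+\tfrac16|A|^2C . \tag{A.4}
$$

Using $20A=C-\sum_iB_i$, we obtain

$$
2i\nabla A=\tfrac{17}{60}|A|^2A-\tfrac7{960}\bar A\sum_iB_i^2-\tfrac1{60}A\sum_i|B_i|^2-\tfrac1{96}\sum_i|B_i|^2B_i . \tag{A.5}
$$

With $Q$ as in (4.6), the right side of (A.3) equals $16\,\partial Q/\partial\bar B_i$. The right side of (A.5) equals $-\partial Q/\partial\bar A+NA/20$.

By (A.1), the normal form predicts that $\nabla(A,B_i)$ is the Hamiltonian vector field of $Q+\Pi M$ at fixed $\Pi$. No term proportional to $\Pi$ appears in (A.3) or (A.5). The linear vector field of $M$ therefore vanishes on the cone, which forces $M=0$.

The remaining terms show that the gradient of the quartic coefficient agrees on the cone with that of (4.6). By Euler's identity for homogeneous functions, so does its value. This establishes (4.5) and (4.6).

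## Appendix B. Proof of the Proposition

### The centre manifold

We use the centre manifold theorem [17] in the following form. Near a fixed point of a smooth vector field, and for every finite $k$, there is a locally invariant $C^k$ graph over the centre subspace, tangent to it. Its Taylor polynomial is determined by the invariance equation.

Apply this to (A.1), with $h$ given by (4.5). The centre variables are $(\zeta,\Pi,z)$, and the variables $u$ are hyperbolic. At $u=0$ we have $\dot u=O(|X|^7)$, so the graph satisfies $u=O(|X|^7)$. We work on this graph. The contributions of $h_u$ to the equations for the centre variables are then $O(|X|^{14})$.

### Initial data

At $t=0$ take $e^\Psi=\epsilon$ and $p=0$. The constraint reads

$$
0=E=N(\hat\zeta)+\epsilon\left[Q(\hat\zeta)+|j|^2\right]+O(\epsilon^2).
$$

Since $dN\neq0$ at $\zeta^0(0)$, the implicit function theorem gives a solution $\hat\zeta=\zeta^0(0)+O(\epsilon)$, continuous in $j$.

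In the case $n\ge26$, $C=0$, we also impose $\Omega(0)=\dot\Omega(0)=0$. After division by $\sqrt\epsilon$, these two conditions read $C(\hat\zeta)=O(\sqrt\epsilon)$, with errors that are small in $C^1$. The form $N$ is non-degenerate on the hyperplane $C=0$, because the squared norm of $C$ in the dual form is $20^2/2-8n\ne0$. The three real conditions thus have independent differentials at $\zeta^0(0)$. They have a solution $\hat\zeta=\zeta^0(0)+O(\sqrt\epsilon)$, continuous in $j$.

In both cases the constraint gives $\nu(0)=K+O(\sqrt\epsilon)$.

### Estimates for all time

Let $\sigma^2=e^\Psi=\epsilon/W$. Consider the maximal interval around $T=0$ on which

$$
W\ge\tfrac12W_0,\qquad |p|\le2\sqrt W,\qquad |\hat\zeta|\le1+\max_s|\zeta^0(s)| . \tag{B.1}
$$

All constants below are independent of this interval, of $\epsilon$ and of $j$.

On this interval $|X|=O(\sigma)$. Moreover, each of $\Pi$, $z_i$ and $|\zeta|^2$ is $O(\sqrt\epsilon\,\sigma)$. Every monomial of $h_{\ge6}$ has at least three such factors, so

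$$
h_{\ge6},\ \mathsf Eh_{\ge6}=O(\epsilon^{3/2}\sigma^3),\qquad \partial_\Pi h_{\ge6}=O(\epsilon\sigma^2),\qquad \partial_\zeta h_{\ge6}=O(\epsilon\sigma^3).
$$

The remainder in (4.5) obeys the same bounds. We now estimate each equation of motion.

First, $\dot\Psi=\Pi+O(\epsilon\sigma^2)$. This gives

$$
\frac{dW}{dT}=-p+O(\epsilon). \tag{B.2}
$$

Second, $\dot p=\frac12\sigma^{-2}(\mathsf Eh-h)$. The constraint $h=0$ gives

$$
\mathsf Eh-h=Q+|z|^2-\Pi^2+O(\epsilon^{3/2}\sigma^3)=-N+O(\epsilon^{3/2}\sigma^3),
$$

and hence

$$
\frac{dp}{dT}=-\frac\nu2+O(\epsilon). \tag{B.3}
$$

Third, $N(\hat\zeta)$ Poisson commutes with every term of $E$ except the remainder. Its $t$-derivative is therefore $O(\sigma^6)$, and

$$
\frac{d\nu}{dT}=O(\epsilon W^{-3}). \tag{B.4}
$$

Finally, let $X_Q$ be the Hamiltonian vector field of $Q$. The envelope $\tilde\zeta=e^{-it}\hat\zeta$ satisfies

$$
\frac{d\tilde\zeta}{ds}=X_Q(\tilde\zeta)+O(\epsilon). \tag{B.5}
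$$

The right side of (B.4) is integrable by (B.1), so $\nu=K+O(\sqrt\epsilon)$ throughout. Integrating (B.3) and then (B.2) gives

$$
p=-\tfrac12\left[K+O(\sqrt\epsilon)\right]T,\qquad W=W_0\left[1+O(\sqrt\epsilon)\right].
$$

It follows that

$$
|s|\le\frac{\pi}{\sqrt K}\left[1+O(\sqrt\epsilon)\right]<s_* .
$$

Gronwall's inequality, applied to (B.5) on this finite $s$-interval, gives $\tilde\zeta=\zeta^0(s)+O(\sqrt\epsilon)$.

For small $\epsilon$ these estimates make all three inequalities in (B.1) strict. They also keep $X$ inside the neighbourhood in which the normal form and the centre manifold are defined. The interval is therefore the whole real line, and (4.9) holds.

### Vanishing of $\Omega$

By (3.4), the function $\Omega_+=(\Box+1)\Omega$ satisfies $\Box\Omega_+=\Omega_+$. By (4.9), it tends to zero as $t\to\pm\infty$.

At a positive maximum we would have $\Box\Omega_+\le0<\Omega_+$, which is impossible. A negative minimum is excluded in the same way. Hence $\Omega_+\equiv0$, that is, $\Box\Omega=-\Omega$.

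If $\Omega(0)=\dot\Omega(0)=0$, uniqueness for this linear equation gives $\Omega\equiv0$. This completes the proof.
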